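\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,slashed}
\numberwithin{equation}{section}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\Pf}{\mathop{\rm Pf}\nolimits}

\title{\bf All-loop self-energies on deformed spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine to all loop orders the photon ($\Pi$) and neutrino ($\Sigma$) self-energies of the $\theta$-exact U(1) model which Horvat, Ilakovac, Trampeti\'c and You found to be divergence-free at one loop for $(\kappa_f,\kappa_g)=(0,3)$ and a special Euclidean $\theta^{\mu\nu}$. We show that this is the only divergence-free point of their family, and that its photon vertex contains the self-dual field strength alone. Every propagator then cancels from every loop. In dimensional regularization, with the index algebra done in four dimensions, $\Pi$ consists at each order of two local terms and $\Sigma$ of one, with momentum-independent coefficients. Neither power-like nor logarithmic UV/IR mixing terms occur. If $\theta^{\mu\nu}$ is kept four-dimensional, the coefficients vanish to all orders. If it is continued with full rank, they are integrals of a graph Pfaffian. They then vanish at odd loop orders, are finite at two loops, where we evaluate them, and first diverge at four loops. Three local counterterms remove them to all orders. A chiral form of the vertex extends the all-loop results to every nonzero $\theta^{\mu\nu}$.
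\end{abstract}

\section{Introduction}

Open strings in a constant antisymmetric background lead to gauge theories on a noncommutative (NC) space,
\begin{equation}
[x^\mu\stackrel{\star}{,}x^\nu]=i\theta^{\mu\nu},
\end{equation}
and the Seiberg-Witten (SW) map rewrites these theories in terms of ordinary gauge fields \cite{SW}. Their vertices carry momentum-dependent phases \cite{Filk}. In loops the phases turn ultraviolet divergences into singularities at $\theta p=0$, the phenomenon known as UV/IR mixing \cite{MRS,MST}. It persists after the SW map if the dependence on $\theta$ is kept exact \cite{SY}.

Horvat, Ilakovac, Trampeti\'c and You \cite{HITY} studied a gauge-invariant, $\theta$-exact model of photons and neutral fermions with cubic vertices and two deformation parameters $(\kappa_f,\kappa_g)$. Its one-loop self-energies generally contain nonlocal poles as well as quadratic and logarithmic UV/IR mixing terms. In four Euclidean dimensions, however, with $\theta\theta$ proportional to the unit matrix and $(\kappa_f,\kappa_g)=(0,3)$, they found that the neutrino self-energy vanishes and that the photon self-energy is finite:
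\begin{equation}
\Pi^{\mu\nu}_{\rm 1\mbox{-}loop}=\frac{e^2p^2}{\pi^2}\left[\frac73\left(\delta^{\mu\nu}-\frac{p^\mu p^\nu}{p^2}\right)-\frac92\,\frac{(\theta p)^\mu(\theta p)^\nu}{(\theta p)^2}\right].
\label{old}
\end{equation}

Four-photon vertices were added later. Suitable choices cancel the quadratic one-loop singularity for any $\theta$, and all one-loop divergences for a special $\theta$ \cite{HTY1,HTY2}. Supersymmetry also cancels the quadratic singularity \cite{MTY1}. The complete SW-mapped theory is equivalent on shell, at every loop order, to the $\star$-product theory \cite{MTY2}, and thus shares its UV/IR mixing. After expansion in $\theta$, the photon self-energy can be renormalized to all orders by field redefinitions \cite{Bichl}, but the expansion hides the mixing and needs new parameters at each order. To our knowledge the cancellations of \cite{HITY,HTY1,HTY2} have not been followed beyond one loop.

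In this article we explain the cancellation behind (\ref{old}) and extend it to all orders. We show that the two-term form of (\ref{old}) is exact, with constant coefficients, and that the neutrino self-energy is a constant multiple of $\slashed p$. We give a formula for the constants at any loop order, evaluate it at two loops, and locate its first pole. We also prove that no other choice of $(\kappa_f,\kappa_g,\theta)$ in the model of \cite{HITY} is divergence-free. Finally, a chiral version of the vertex has the same all-loop properties for arbitrary $\theta$.

Several of our tools are known. The contact form of the propagator of the self-dual field strength is used in nonlinear electrodynamics \cite{Nov,BF}. The vanishing of propagator-free integrals in dimensional regularization was used for the Jacobians of the SW map in \cite{MTY2,BMR}. Antisymmetric graph matrices and their Pfaffians appear in the parametric representations of NC scalar theories \cite{BGI,GR}. Our starting point is that the special point of \cite{HITY} brings these tools to bear on the whole interacting theory.

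Section 2 contains the actions and the Feynman rules. Sections 3 and 4 treat the photon and the neutrino, and Sections 5 and 6 give the discussion and conclusions. The loop integrals are derived in the Appendices.

\section{Actions and Feynman rules}

We work in Euclidean space with real $\theta\neq0$. The model of \cite{HITY} has the action\footnote{The sign of $\kappa_f$ is chosen to match the Feynman rule of \cite{HITY}. It plays no role in our four-dimensional results.}
\begin{gather}
S=\int\Big(\frac14f_{\mu\nu}f_{\mu\nu}+\bar\psi\slashed\partial\psi\Big)+S_{\rm g}+S_{\rm f},
\label{S}\\
S_{\rm g}=-e\int\theta^{ij}f_{\mu\nu}\Big(\frac{\kappa_g}{4}f_{ij}\star_2f_{\mu\nu}-f_{\mu i}\star_2f_{\nu j}\Big),
\label{Sg}\\
S_{\rm f}=-e\int\theta^{ij}\,\bar\psi\gamma_\mu\Big(\frac12f_{ij}\star_2\partial_\mu\psi+\kappa_f\,f_{\mu i}\star_2\partial_j\psi\Big).
\label{Sf}
\end{gather}
Here $f_{\mu\nu}=\partial_\mu a_\nu-\partial_\nu a_\mu$, and the $\star_2$-product multiplies Fourier modes of momenta $k$ and $q$ by
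\begin{equation}
F(k,q)=\frac{\sin\frac{k\theta q}{2}}{\frac{k\theta q}{2}}=\int_{-1/2}^{1/2}ds\;e^{is\,k\theta q}.
\label{F}
\end{equation}
By an O(4) transformation we may assume that the only independent entries of $\theta$ are
\begin{equation}
\theta^{12}=\theta_1,\qquad\theta^{34}=\theta_2,\qquad\theta_1\geq\theta_2\geq0,\qquad\theta_1>0.
\end{equation}
The special matrix of \cite{HITY} is the self-dual case $\theta_1=\theta_2$.

\medskip\noindent{\it Chiral decomposition of the photon vertex}\\
For three momenta adding up to zero, $F$ takes the same value on each pair. Hence $\int u\,(v\star_2w)$ is totally symmetric in $u,v,w$, and any identity between cubic polynomials in $f_{\mu\nu}$ holds also for the nonlocal vertex.

Write $u\cdot v=u_{\mu\nu}v_{\mu\nu}$, and split $f=f_++f_-$ and $\theta=\theta_++\theta_-$ into self-dual and anti-self-dual parts. As matrices, $f_+$ and $f_-$ commute and obey $f_\pm^2=-x_\pm\mathbf 1$, with $x_\pm=\frac14f_\pm\cdot f_\pm$. Therefore
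\begin{equation}
\theta^{ij}f_{\mu\nu}f_{\mu i}f_{\nu j}=-\theta\cdot f^3=\sum_\pm(x_\pm+3x_\mp)\;\theta_\pm\cdot f .
\end{equation}
The first term in (\ref{Sg}) corresponds to $\kappa_g(x_++x_-)\,\theta\cdot f$, so that
\begin{equation}
S_{\rm g}=-\frac e4\sum_\pm\int(\theta_\pm\cdot f)\Big[(\kappa_g-1)\,f_\pm^{\mu\nu}\star_2f_\pm^{\mu\nu}+(\kappa_g-3)\,f_\mp^{\mu\nu}\star_2f_\mp^{\mu\nu}\Big].
\label{split}
\end{equation}
For $\kappa_g=3$ and $\theta_-=0$ the field $f_-$ drops out.

Let $\eta^a$, $a=1,2,3$, be the self-dual 't~Hooft matrices. They satisfy $\eta^a\eta^b+\eta^b\eta^a=-2\delta^{ab}$, and $\eta^3_{12}=\eta^3_{34}=1$. Then $\theta_+=t\,\eta^3$ with $t=\frac12(\theta_1+\theta_2)$. We define
\begin{equation}
b_a=\tfrac12\,\eta^a\cdot f,\qquad\chi=\slashed\partial\psi,\qquad g=e\,t,
\end{equation}
so that $f_+=\frac12b_a\eta^a$. Up to a total derivative $\frac14f\cdot f$ equals $\frac12b_ab_a$. At the special point the action (\ref{S}) thus becomes
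\begin{equation}
S_{\rm ch}=\int\Big(\frac12b_ab_a+\bar\psi\chi-g\,b_3\,(b_a\star_2b_a)-g\,\bar\psi\,(b_3\star_2\chi)\Big).
\label{Sch}
\end{equation}

This action makes sense for every $\theta$. It is obtained from (\ref{S}) at $(\kappa_f,\kappa_g)=(0,3)$ by replacing the explicit $\theta^{ij}$ in the vertices with $\theta_+^{ij}$, while the $\star_2$-product keeps the full $\theta$. We use (\ref{Sch}) with arbitrary $\theta$ from now on, except where stated. The model of \cite{HITY} is the case $\theta_1=\theta_2$.

The photon vertex does not vanish on shell. For complex null momenta $p_i=\lambda_i\tilde\lambda$ with $\lambda_1+\lambda_2+\lambda_3=0$, and self-dual polarizations $\lambda_i\lambda_i$, it is proportional to
\begin{equation}
F(p_1,p_2)\,\langle\lambda_1\lambda_2\rangle^2\sum_{i=1}^3\theta_+^{\alpha\beta}\lambda_{i\alpha}\lambda_{i\beta},
\end{equation}
which is generically nonzero. So no field redefinition regular in the momenta turns (\ref{Sch}) into a free theory.

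\medskip\noindent{\it Feynman rules}\\
The ghosts decouple, and the vertices depend on $a_\mu$ and $\psi$ only through $b_a$ and $\chi$. The three vectors $\eta^aq$ are orthogonal to each other and to $q$, and have length $|q|$. In any covariant gauge the internal lines are therefore
\begin{equation}
\langle b_a\,b_c\rangle(q)=\frac{(\eta^aq)_\mu(\eta^cq)_\mu}{q^2}=\delta_{ac},\qquad
\langle\chi\,\bar\psi\rangle(q)=\frac{\slashed q\slashed q}{q^2}=\mathbf 1 .
\label{prop}
\end{equation}
The neutrino vertex is $gF$ and couples to $b_3$ only. The three-photon vertex is $gF\,(W_a)_{bc}$, where the constant matrices $W_a$ are the third derivatives of $b_3\,b_db_d$:
\begin{equation}
W_3={\rm diag}(2,2,6),\qquad(W_i)_{i3}=(W_i)_{3i}=2\quad(i=1,2),
\label{W}
\end{equation}
with all other entries of $W_i$ zero. An oriented neutrino loop gives $-N$, where $N=\tr\mathbf 1=4$.

\section{All-loop photon self-energy}

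\subsection{Computing the two-point function using dimensional regularization}

We normalize the self-energies so that the inverse propagators are $p^2\delta_{\mu\nu}-p_\mu p_\nu+\Pi_{\mu\nu}$, apart from gauge fixing, and $i\slashed p+\Sigma$.

Let $G$ be a one-particle irreducible two-point graph with $L$ loops, and hence $2L$ vertices. By (\ref{prop}), once the external factors $b_a(p)$ are removed, it is the product of $g^{2L}$, a constant weight and the scalar integral
\begin{equation}
I_G(p)=\int\prod_{l=1}^L\frac{d^4k_l}{(2\pi)^4}\;\prod_{v=1}^{2L}F(q_v,q'_v),
\label{IG}
\end{equation}
where $q_v,q_v'$ are two of the momenta entering the vertex $v$. The weight includes the symmetry factor and the sum over the fields on the internal lines. The rules are invariant under O(2) transformations of $(b_1,b_2)$, so the weight is a matrix ${\rm diag}(w_G^\perp,w_G^\perp,w_G^\parallel)$. No regularization has been used so far.

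To define (\ref{IG}) we bound each Schwinger parameter from below by $\tau>0$, which leaves a factor $e^{-\tau q^2}$ on each line. We let the loop momenta be $D$-dimensional, take $\tau\to0$ in the half-plane ${\rm Re}\,D<0$, and continue the result to $D=4-\epsilon$. External momenta remain four-dimensional. The index algebra (\ref{prop}) is completed before the continuation, as in dimensional reduction \cite{Siegel}.

The matrix $\theta$ must be continued too, and we treat both natural choices.
\begin{itemize}
\item[(A)] $\theta$ vanishes on the extra $D-4$ dimensions, as in \cite{MSR}.
\item[(B)] $\theta$ is replaced by $D/4$ copies of itself. For $\theta_1=\theta_2$ this gives $\tr\theta\theta=-D\theta_1^2$, the rule that \cite{HITY} adopts in its two-dimensional computation.
\end{itemize}

We insert (\ref{F}) at each vertex, with parameter $s_v$. Setting $k_0=p$, we define a symmetric matrix $\hat M$ and an antisymmetric matrix $\hat A(s)$ by
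\begin{equation}
\sum_{\rm lines}q^2=\sum_{l,m=0}^L\hat M_{lm}\,k_l\cdot k_m,\qquad
\sum_vs_v\,q_v\theta q'_v=\frac12\sum_{l,m=0}^L\hat A_{lm}(s)\,k_l\theta k_m .
\label{MA}
\end{equation}
Let $M$ and $A(s)$ be their $L\times L$ blocks with $l,m\geq1$. In Appendix A we prove that
\begin{equation}
I_G(p)=
\begin{cases}
\;0&\text{in (A)},\\
\;0&\text{in (B), if $L$ is odd or $\theta_2=0$},\\
\;\mu^{L(4-D)}\,(4\pi^2\theta_1\theta_2)^{-LD/4}\,Z_G(D)&\text{in (B) otherwise},
\end{cases}
\label{master}
\end{equation}
where
\begin{equation}
Z_G(D)=\int_{[-\frac12,\frac12]^{2L}}d^{2L}s\;\big|\Pf A(s)\big|^{-D}
\label{Z}
\end{equation}
is meromorphic in $D$, and is zero if the Pfaffian vanishes identically. In every case $I_G$ is independent of $p$.

We now restore the external factors, using $\sum_a(\eta^ap)_\mu(\eta^ap)_\nu=p^2\delta_{\mu\nu}-p_\mu p_\nu$. {\it To all loop orders and for every $\theta\neq0$, the photon self-energy of (\ref{Sch}) is}
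\begin{equation}
\Pi_{\mu\nu}(p)=\zeta_\perp\big(p^2\delta_{\mu\nu}-p_\mu p_\nu\big)+\big(\zeta_\parallel-\zeta_\perp\big)\,p^2\,\frac{(\theta_+p)_\mu(\theta_+p)_\nu}{(\theta_+p)^2},
\label{Pi}
\end{equation}
{\it with coefficients independent of $p$.} Since $(\theta_+p)^2=t^2p^2$, this is a transverse polynomial in $p$.

The coefficients vanish in (A), and also in (B) when $\theta$ has rank two. Otherwise they are, for $X=\perp,\parallel$,
\begin{equation}
\zeta_X=-\sum_{L=2,4,\ldots}\lambda^L\sum_{G\text{ with $L$ loops}}w_G^X\,Z_G(D),\qquad
\lambda=\frac{\mu^{4-D}g^2}{(4\pi^2\theta_1\theta_2)^{D/4}} .
\label{zeta}
\end{equation}
At $D=4$ the expansion parameter is $\lambda=e^2(\theta_1+\theta_2)^2/(16\pi^2\theta_1\theta_2)$. It does not depend on the scale of $\theta$, and equals $e^2/4\pi^2$ at the special point.

The published result (\ref{old}) has the form (\ref{Pi}). It was obtained with $D$-dimensional index algebra, and it differs from our one-loop value, zero, by finite local terms only.

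\subsection{Photon self-energy at different loop orders}

We now evaluate (\ref{zeta}). The matrix $A(s)$ can be read off at $p=0$, where the two vertices with external legs have $q_v'=-q_v$ and do not contribute. For $L\geq2$, therefore, $Z_G$ depends only on the cubic vacuum graph $G_0$ obtained by erasing the external legs and these two vertices.

\medskip\noindent{\it Two loops}\\
Here $G_0$ consists of two vertices joined by three lines. Up to signs, $\Pf A=s_1+s_2$, and
\begin{equation}
Z_2(D)=\int_{-1}^1ds\,(1-|s|)\,|s|^{-D}=\frac{2}{(1-D)(2-D)},\qquad Z_2(4)=\frac13 .
\label{Z2}
\end{equation}
The weights are summed in Appendix B, giving $\sum w_G^\perp=152$ and $\sum w_G^\parallel=1380$. As three loops contribute nothing,
\begin{equation}
\zeta_\perp=-\frac{152}{3}\,\lambda^2+O(\lambda^4),\qquad\zeta_\parallel=-460\,\lambda^2+O(\lambda^4).
\label{two}
\end{equation}
Thus the photon self-energy is finite through three loops, without any counterterm.

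Graphs containing a one-loop self-energy do contribute to (\ref{two}), although that self-energy vanishes. The reason is that $\int d^Dk\,e^{is\,k\theta q}$ is a delta function at $q=0$, which a further integration over $q$ picks up. Formula (\ref{master}) treats each graph as a whole and includes these terms.

\medskip\noindent{\it Four loops}\\
In Appendix C we show that all four-loop graphs have at most a simple pole at $D=4$, except those for which $G_0$ is the complete bipartite graph $K_{3,3}$. For these,
\begin{equation}
Z_{K_{3,3}}(4-\epsilon)=\frac{12}{\epsilon^3}+O(\epsilon^{-2}),
\label{K33}
\end{equation}
and their total weight is positive. In (B), with $\theta$ of full rank, the coefficients therefore first diverge at exactly four loops. By (\ref{Pi}) this divergence and all higher ones are local. They are removed in Section 4.

\subsection{Uniqueness of the special point}

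We return to the two-parameter action (\ref{S}). {\it For real $\theta\neq0$ and real $(\kappa_f,\kappa_g)$, its one-loop photon self-energy is free of both the pole and the quadratic UV/IR mixing term only if $\theta_1=\theta_2$ and $(\kappa_f,\kappa_g)=(0,3)$.}

To prove this we use the one-loop result of Section 3 of \cite{HITY}:
\begin{equation}
\begin{split}
\frac{(4\pi)^2}{e^2}\Pi^{\mu\nu}={}&\big[\delta^{\mu\nu}p^2-p^\mu p^\nu\big](B_1+F_1)+(\theta p)^\mu(\theta p)^\nu(B_2+F_2)\\
&+\big[\delta^{\mu\nu}(\theta p)^2-(\theta\theta)^{\mu\nu}p^2+p^{\{\mu}(\theta\theta p)^{\nu\}}\big]B_3\\
&+\big[(\theta\theta)^{\mu\nu}(\theta p)^2+(\theta\theta p)^\mu(\theta\theta p)^\nu\big]B_4+(\theta p)^{\{\mu}(\theta\theta\theta p)^{\nu\}}B_5 .
\end{split}
\end{equation}
The $F_i$ come from the neutrino loop. The coefficient $F_1$ has no power singularity, and its pole is a nonzero multiple of $\kappa_f^2$, while $F_2$ has no pole. The power singularities of the photon loop that we need are
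\begin{equation}
\begin{gathered}
B_1\simeq-\frac{16}{3}(\kappa_g-1)^2\,\frac{(\tr\theta\theta)(\theta p)^2+4(\theta\theta p)^2}{(\theta p)^6},\\
B_3\simeq-\frac83\,\frac{\kappa_g^2-10\kappa_g+17}{(\theta p)^4},\qquad
B_4\simeq-\frac{32}{3}\,\frac{(\kappa_g^2-6\kappa_g+7)\,p^2}{(\theta p)^6}.
\end{gathered}
\end{equation}

Take $p$ in the 12-plane. Then $B_2$, $F_2$ and $B_5$ do not enter $\Pi^{33}$, whose power singularity is
\begin{equation}
\frac{(4\pi)^2}{e^2}\Pi^{33}\simeq p^2\big[B_1+(\theta_1^2+\theta_2^2)B_3-\theta_1^2\theta_2^2B_4\big]\simeq\frac{8\,(v\,\theta_2^2-u\,\theta_1^2)}{3\,\theta_1^4\,p^2},
\end{equation}
with
\begin{equation}
u=3(\kappa_g-1)^2+2(\kappa_g-3)^2>0,\qquad v=u+2(\kappa_g-3)(\kappa_g+1).
\end{equation}
Its absence requires $v\theta_2^2=u\theta_1^2$, and in particular $\theta_2\neq0$. We may then take $p$ in the 34-plane, which gives $v\theta_1^2=u\theta_2^2$. Adding the two conditions yields $u=v$. Hence $\theta_1=\theta_2$, and $\kappa_g=3$ or $\kappa_g=-1$.

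For $\theta_1=\theta_2$ the photon loop reduces to the first two tensors. According to Section 3.3 of \cite{HITY}, their poles are nonzero multiples of $(\kappa_g-3)^2$ and $(\kappa_g-3)(7\kappa_g-9)$, respectively. Since $F_2$ has no pole, the second of these excludes $\kappa_g=-1$. At $\kappa_g=3$ the only remaining pole is that of $F_1$, which forces $\kappa_f=0$. This completes the proof.

Within the family (\ref{S}), one-loop finiteness of $\Pi$ therefore implies the all-loop form (\ref{Pi}). The action (\ref{Sch}) with $\theta_1\neq\theta_2$ escapes the restriction on $\theta$ because its vertices contain the Levi-Civita tensor.

\section{All-loop neutrino self-energy}

A neutrino two-point graph has one external $\bar\psi$ and one external $\chi$. By (\ref{prop}) the open fermion line is the unit spinor matrix, so the graph is $i\slashed p$ times a constant multiple of (\ref{IG}). {\it To all loop orders and for every $\theta\neq0$,}
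\begin{equation}
\Sigma(p)=\zeta_\psi\;i\slashed p ,
\label{Sigma}
\end{equation}
{\it with $\zeta_\psi$ independent of $p$.} It vanishes in (A) and for $\theta$ of rank two. Otherwise it is given by (\ref{zeta}) with the neutrino weights $w_G^\psi$. Appendix B gives $\sum w^\psi_G=26$ at two loops, so that
\begin{equation}
\zeta_\psi=-\frac{26}{3}\,\lambda^2+O(\lambda^4).
\end{equation}
The first pole is again the triple pole (\ref{K33}).

\medskip\noindent{\it Renormalization of both self-energies}\\
No counterterms are needed in (A). In (B) we add the local, gauge-invariant terms
\begin{equation}
S_{\rm ct}=\int\Big(\frac12\delta_\perp(b_1^2+b_2^2)+\frac12\delta_\parallel\,b_3^2+\delta_\psi\,\bar\psi\chi\Big).
\label{ct}
\end{equation}
Inserting one of them into a graph changes the weight and the matrix $\hat M$, but not $\hat A$. Since (\ref{master}) does not depend on $\hat M$, the forms (\ref{Pi}) and (\ref{Sigma}) remain valid in the presence of (\ref{ct}).

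At order $\lambda^n$, the coefficient $\zeta_X$ is then $\delta_X^{(n)}$ plus a constant which involves only counterterms of lower order. We choose $\delta_X^{(n)}$ to cancel that constant. By induction,
\begin{equation}
\Pi^{\rm ren}_{\mu\nu}(p)=0,\qquad\Sigma^{\rm ren}(p)=0\qquad\text{to all orders},
\label{ren}
\end{equation}
in agreement with (A). Other normalization conditions leave three finite constants.

\medskip\noindent{\it Both self-energies in two dimensions}\\
In two dimensions put $b=f_{12}$ and $\vartheta=\theta^{12}$. Then $\langle bb\rangle=1$, and for arbitrary parameters the interaction in (\ref{S}) is
\begin{equation}
S_{\rm g}+S_{\rm f}=-e\vartheta\int\Big((\kappa_g-2)\,b\,(b\star_2b)+(1-\kappa_f)\,\bar\psi\,(b\star_2\chi)\Big).
\label{2d}
\end{equation}
Appendix A applies with one noncommutative plane instead of two. With two-dimensional index algebra, $\Pi_{\mu\nu}$ and $\Sigma$ are thus constant multiples of $p^2\delta_{\mu\nu}-p_\mu p_\nu$ and $\slashed p$, at every order and for all $(\kappa_f,\kappa_g)$.

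In particular, the $\slashed p/p^2$ singularity found in \cite{HITY} is absent. It comes from continuing the vertices to $D$ dimensions: at $(\kappa_f,\kappa_g)=(1,2)$ the interaction (\ref{2d}) is identically zero, whereas the one-loop expressions of \cite{HITY} are not. In two dimensions the two prescriptions differ by nonlocal terms, and the choice between them is part of the definition of the model.

\section{Discussion}

The four-dimensional results are collected in Table 1. None of the entries depends on $p$, so the terms $1/(\theta p)^2$ and $\ln(\mu^2(\theta p)^2)$ of the general model never reappear at higher orders.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l||c|c|c|}
\hline
 & $\zeta_\perp$ & $\zeta_\parallel$ & $\zeta_\psi$\\
\hline
(A), any $\theta$, any $L$ & 0 & 0 & 0\\
(B), rank two, any $L$ & 0 & 0 & 0\\
(B), rank four, $L$ odd & 0 & 0 & 0\\
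(B), rank four, $L=2$ & $-\frac{152}{3}\lambda^2$ & $-460\,\lambda^2$ & $-\frac{26}{3}\lambda^2$\\
\hline
(B), rank four, $L=4$ & \multicolumn{3}{c|}{constants with a triple pole}\\
(B), rank four, $L=6,8,\ldots$ & \multicolumn{3}{c|}{constants given by (\ref{zeta})}\\
\hline
\end{tabular}
\caption{$L$-loop coefficients in (\ref{Pi}) and (\ref{Sigma}), before renormalization.}
\end{table}

A symmetry lies behind this momentum independence. Written in terms of $b_a$, $\bar\psi$ and $\chi$, the action (\ref{Sch}) contains derivatives only inside the $\star_2$-product. As in NC scalar theories without a gradient term \cite{GMS}, the metric then plays no role. For $\theta$ of full rank the Feynman rules are invariant under the group ${\rm Sp}(4,\mathbb R)$ of linear maps that preserve $\theta$, with the three fields transforming as scalars. This group acts transitively on nonzero momenta. Any regularization which respects it must therefore give (\ref{Pi}) and (\ref{Sigma}).

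The result is not tied to cubic vertices. One may add any O(2)-invariant photon vertices built from $b_a$ with nested $\star$- and $\star_2$-products. They only add parameters $s$ and terms to $\hat A(s)$, and Appendix A is unchanged. An example is the four-photon vertex that completes the photon action to the non-negative form $\frac12\int(b_a-g\,b_3\star_2b_a)^2$. Its tadpole graphs are covered by the same argument.

Our statements have the following limits. They are perturbative and Euclidean, since the chiral vertex, like the special $\theta$ of \cite{HITY}, is not real in Minkowski signature. They concern the deformed U(1) model and not the complete SW-mapped gauge theory. As in \cite{HITY}, dimensional regularization discards power divergences, which a fixed momentum cutoff would retain. We make no claim about $D$-dimensional index algebra beyond one loop.

Finally, our claims are centered on the self-energies. In (A) the estimate of Appendix A sets the loop corrections to all higher Green functions to zero as well, but only because they are scaleless in the extra dimensions. In (B) these functions can depend on the invariants $p_i\theta p_j$, and we have not studied their renormalization.

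\section{Conclusion}

The point $(\kappa_f,\kappa_g)=(0,3)$ with self-dual $\theta$ is the only one at which the photon self-energy of the model of \cite{HITY} is divergence-free at one loop. There the interaction involves only fields with contact propagators. As a consequence, the dimensionally regularized photon and neutrino self-energies are local to all loop orders and contain no UV/IR mixing terms. They vanish when $\theta$ is kept four-dimensional. When $\theta$ is continued with full rank, they are finite through three loops, and three local counterterms make them finite to all orders. The chiral action (\ref{Sch}) has these properties for every nonzero $\theta^{\mu\nu}$.

\appendix

\section{Integral parametrization}

Here we prove (\ref{master}). The matrix $\hat M$ in (\ref{MA}) is non-negative. Its block $M$ is positive definite, since each loop momentum can be chosen as the momentum of a line.

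Consider a plane on which $\theta$ has the entry $\theta_j$, and combine the two components of $k_l$ into a complex number $z_l$. This plane contributes $\theta_j\,{\rm Im}(\bar z_lz_m)$ to $k_l\theta k_m$. Its part of the regulated integrand is therefore $\exp(-\bar z\,\hat Q_jz)$, with
\begin{equation}
\hat Q_j=\tau\hat M-\tfrac12\theta_j\hat A(s).
\end{equation}
Let $Q_j$ be the $L\times L$ block of $\hat Q_j$, and put
\begin{equation}
\Delta_j=\det Q_j,\qquad\hat\Delta_j=\det\hat Q_j,\qquad\Delta_0=\tau^L\det M .
\end{equation}
The Gaussian integral over this plane is $(4\pi)^{-L}\Delta_j^{-1}\exp(-|z_0|^2\hat\Delta_j/\Delta_j)$. A commuting direction orthogonal to $p$ gives $(4\pi)^{-L/2}\Delta_0^{-1/2}$.

Take $m$ copies of $\theta$ and $D-4m$ commuting directions, with $p$ lying in the first copy. Then
\begin{equation}
I_G^\tau=\frac{\mu^{L(4-D)}}{(4\pi)^{LD/2}}\int d^{2L}s\;\frac{\Delta_0^{2m-D/2}}{(\Delta_1\Delta_2)^m}\,
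\exp\bigg(-\sum_{j=1,2}p_{(j)}^2\frac{\hat\Delta_j}{\Delta_j}\bigg),
\label{Itau}
\end{equation}
where $p_{(1)}$ and $p_{(2)}$ are the projections of $p$ on the two planes. Continuation (A) is $m=1$, and continuation (B) is $m=D/4$.

The real antisymmetric matrix $M^{-1/2}AM^{-1/2}$ has eigenvalues $0$ or $\pm i\nu_n$. It follows that
\begin{equation}
\Delta_j=\Delta_0\prod_n\Big(1+\frac{\theta_j^2\nu_n^2}{4\tau^2}\Big)\geq\Delta_0>0 .
\end{equation}
The same argument, together with continuity in $\hat M$, gives $\hat\Delta_j\geq0$. Thus the exponential in (\ref{Itau}) lies between 0 and 1.

\medskip\noindent{\it Continuation (A)}\\
The modulus of the integrand is at most $\Delta_0^{-{\rm Re}D/2}$, which is a constant times $\tau^{-L\,{\rm Re}D/2}$. Hence $I_G^\tau\to0$ for ${\rm Re}\,D<0$. The same bound follows from $|F|\leq1$ for any number of external legs.

\medskip\noindent{\it Continuation (B)}\\
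The integrand is $(\Delta_1\Delta_2)^{-D/4}$ times the exponential. For ${\rm Re}\,D<0$ it is bounded uniformly in $s$ and in $\tau\leq1$, so we may take the limit pointwise. As $\tau\to0$,
\begin{equation}
\Delta_j\to\det\big(-\tfrac12\theta_jA\big),\qquad\hat\Delta_j\to\det\big(-\tfrac12\theta_j\hat A\big).
\end{equation}
If $L$ is odd, or $\theta_2=0$, or $\Pf A(s)=0$, then $\Delta_1\Delta_2\to0$ and the integrand tends to zero.

In the remaining case $L$ is even and $\Delta_j\to(\theta_j/2)^L(\Pf A)^2>0$. The matrix $\hat A$ is antisymmetric of odd size $L+1$, so $\hat\Delta_j\to0$. The exponential, which carries all dependence on $p$, therefore tends to 1. This gives (\ref{master}) and (\ref{Z}). A change of momentum routing is unimodular and leaves $|\Pf A|$ unchanged.

For the continuation in $D$ we use Atiyah's theorem \cite{Atiyah}: if $P\not\equiv0$ is a real polynomial and $C$ is a compact set defined by polynomial inequalities, then $\int_C|P|^z$ extends from ${\rm Re}\,z>0$ to a meromorphic function on the complex plane.

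\section{Loop integrals and weights at two loops}

The one-loop weights follow from (\ref{W}):
\begin{equation}
w^{(1)}_{ab}=\tfrac12\tr W_aW_b-N\delta_{a3}\delta_{b3}={\rm diag}(4,\,4,\,22-N).
\end{equation}
At two loops, with external index $a$ not summed, the photon graphs have the following weights.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Graph & $a=1,2$ & $a=3$\\
\hline
Photon loop with a self-energy insertion, $\tr(W_aw^{(1)}W_a)$ & $104-4N$ & $824-36N$\\
Crossed photon graph, $\frac12\sum_c\tr(W_aW_cW_aW_c)$ & $64$ & $760$\\
Neutrino loop carrying both external legs & $0$ & $-3N$\\
Neutrino loop carrying one external leg & $0$ & $-2\cdot6N$\\
\hline
Sum & $168-4N$ & $1584-51N$\\
\hline
\end{tabular}
\end{center}
For $N=4$ the sums are 152 and 1380.

The neutrino self-energy has four kinds of graphs. The nested and the crossed two-photon graphs have weight 1 each. The insertion of the photon self-energy has weight $22-N$, and the graph with a three-photon vertex has weight 6. The sum is $30-N=26$.

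The value $Z_2(4)=\frac13$ can be checked against a published one-loop integral. The Fourier transform of $k_\mu k_\nu/k^2$ is $(\delta_{\mu\nu}-4x_\mu x_\nu/x^2)/(2\pi^2x^4)$, and $F^2=\int_{-1}^1ds\,(1-|s|)e^{is\,k\theta p}$. Setting $x=s\,\theta p$ and using (\ref{Z2}) gives
\begin{equation}
\int\frac{d^Dk}{(2\pi)^D}\frac{k_\mu k_\nu}{k^2}F^2(k,p)\;\longrightarrow\;\frac{1}{6\pi^2(\theta p)^4}\bigg(\delta_{\mu\nu}-4\frac{(\theta p)_\mu(\theta p)_\nu}{(\theta p)^2}\bigg),
\end{equation}
which is the tadpole integral of \cite{HTY2}.

\section{Proof of the four-loop pole}

At four loops $G_0$ is a connected cubic graph on six vertices without bridges. It either has a double line, or is the triangular prism, or is $K_{3,3}$. Regard the line momenta as linear forms in the four loop momenta, and put $\Omega=\sum_vs_v\,q_v\wedge q_v'$. Then $\Pf A$ is the coefficient of the volume form in $\frac12\Omega\wedge\Omega$. The sign of each $s_v$ is immaterial.

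\medskip\noindent{\it Graphs with a double line}\\
Let $k$ circulate in the double line and let $r$ flow through it. The only term of $\Omega$ containing $k$ is $(s_1+s_2)\,k\wedge r$. Thus $\Pf A$ is $s_1+s_2$ times the Pfaffian of the two-loop graph left at $r=0$. The latter is $s_3+s_4$ or zero. So $Z_G$ equals $Z_2^2$ or $0$, and is finite at $D=4$.

\medskip\noindent{\it The prism}\\
Let $r_1+r_2+r_3=0$ be the momenta on the rungs, and let $k$ and $l$ circulate in the two triangles. The vertices contribute $s_i\,r_i\wedge k$ and $s'_i\,r_i\wedge l$, plus multiples of $r_1\wedge r_2$ which drop out of $\Omega\wedge\Omega$. Hence
\begin{equation}
\pm\Pf A=s'_1(s_2-s_3)+s'_2(s_3-s_1)+s'_3(s_1-s_2).
\end{equation}
This is twice the area of a random triangle in a unit square, whose moments are classical. We derive the formula we need.

Shift all parameters to $[0,1]$ and order them so that $s_1<s_2<s_3$. Put $s_3-s_2=\rho x$ and $s_2-s_1=\rho(1-x)$. The measure becomes $6\rho(1-\rho)\,d\rho\,dx$, and $|\Pf A|=\rho\,|xs_1'+(1-x)s'_3-s'_2|$. Integrating over $\rho$ and the $s_i'$ gives
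\begin{equation}
Z_{\rm prism}=\frac{12}{(1-D)(2-D)^2(3-D)^2}\int_0^1dx\,\frac{1-x^{3-D}-(1-x)^{3-D}}{x(1-x)}
=\frac{24\,H_{2-D}}{(1-D)(2-D)^2(3-D)^2},
\end{equation}
where $H_z=\gamma_E+\Gamma'(z+1)/\Gamma(z+1)$. The pole at $D=4$ is simple.

\medskip\noindent{\it The graph $K_{3,3}$}\\
The line momenta form a $3\times3$ array with vanishing row and column sums. Let $\left(\begin{smallmatrix}k_1&k_2\\k_3&k_4\end{smallmatrix}\right)$ be its upper left block. Then
\begin{equation}
\begin{split}
\Omega={}&s_1\,k_1\wedge k_2+s_2\,k_3\wedge k_4+s_3\,(k_1+k_3)\wedge(k_2+k_4)\\
&+s'_1\,k_1\wedge k_3+s'_2\,k_2\wedge k_4+s'_3\,(k_1+k_2)\wedge(k_3+k_4),
\end{split}
\end{equation}
so that $\Pf A=P(s)-P(s')$ with $P(s)=s_1s_2+s_2s_3+s_3s_1$.

Let $\varphi(\xi)=\int d^3s\,e^{i\xi P(s)}$, the integral being over the cube $[-\frac12,\frac12]^3$. The Fourier transform of $|x|^{-D}$ gives, for $0<{\rm Re}\,D<1$,
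\begin{equation}
Z_{K_{3,3}}(D)=\frac{1}{\Gamma(D)\cos\frac{\pi D}{2}}\int_0^\infty d\xi\;\xi^{D-1}|\varphi(\xi)|^2 .
\label{Mellin}
\end{equation}
The poles in $D$ are fixed by the behavior of $\varphi$ at large $\xi$.

On each face of the cube, $P=yy'-\frac14$ with $y,y'\in[0,1]$. The divergence theorem for the vector field $s\,e^{i\xi P}$ therefore gives
\begin{equation}
3\varphi+2\xi\varphi'=3e^{-i\xi/4}\int_0^1\!\!\int_0^1dy\,dy'\,e^{i\xi yy'}
=\frac{3i}{\xi}\,e^{-i\xi/4}\Big(\ln\xi+c+\frac{ie^{i\xi}}{\xi}+O(\xi^{-2})\Big),
\end{equation}
where $c=\gamma_E-i\pi/2$. The left side equals $2\xi^{-1/2}(\xi^{3/2}\varphi)'$. Integrating by parts, we obtain, with some constant $\alpha$,
\begin{equation}
\varphi(\xi)=\frac{\alpha}{\xi^{3/2}}-\frac{6\,e^{-i\xi/4}(\ln\xi+c)}{\xi^2}+O\Big(\frac{\ln\xi}{\xi^3}\Big),
\end{equation}
and hence
\begin{equation}
|\varphi|^2=\frac{|\alpha|^2}{\xi^3}-\frac{12\,{\rm Re}\big[\bar\alpha\,e^{-i\xi/4}(\ln\xi+c)\big]}{\xi^{7/2}}+\frac{36\,|\ln\xi+c|^2}{\xi^4}+O\Big(\frac{\ln\xi}{\xi^{9/2}}\Big).
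\end{equation}

Insert this into the part $\xi>1$ of (\ref{Mellin}). The first term has a pole only at $D=3$. The oscillating term gives an entire function, and the remainder is holomorphic for ${\rm Re}\,D<\frac92$. The third term gives $72/\epsilon^3+O(\epsilon^{-2})$. The prefactor equals $\frac16$ at $D=4$, which proves (\ref{K33}).

It remains to show that the weights do not cancel. At each vertex, either all three lines are $b_3$, with factor 6, or exactly one is. The lines carrying $b_1$, $b_2$ or the neutrino thus form disjoint cycles. For $w^\perp_G$ and $w^\psi_G$ there is in addition one open path, whose factor is positive.

Summed over the field it carries, a cycle of length $\ell$ gives $2\cdot2^\ell-2N=2^{\ell+1}-8$. If $G_0=K_{3,3}$, every cycle has $\ell\geq4$, so every term in the weight is positive. The triple pole therefore survives in each of $\zeta_\perp$, $\zeta_\parallel$ and $\zeta_\psi$.

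\end{document}
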